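\documentclass[11pt,reqno]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=2pt}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title{\large\textbf{FINITE GENERATION OF EQUIVARIANT COHOMOLOGY OVER GRADED COMPLETE INTERSECTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group scheme $G$ act by graded automorphisms on a graded complete intersection $R$ in characteristic $p$. We prove that the Hochschild cohomology of $R\#kG$ is finitely generated, and that $\Ext$ between any two finitely generated modules is finite over it. No equivariant choice of equations and no equivariant deformation of $R$ is assumed. The proof also gives new cases of the finite generation conjecture for extensions of Hopf algebras.
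\end{abstract}

\section{\small INTRODUCTION}

Let $k$ be an algebraically closed field of characteristic $p>0$. Gulliksen proved that $\Ext$ between finitely generated modules over a complete intersection $R$ is finite over a polynomial ring of operators of degree two \cite{Gul}. Friedlander and Suslin proved finite generation for the cohomology of a finite group scheme $G$ \cite{FS}, extending the theorem of Golod, Venkov and Evens for finite groups (see \cite{Gol,Ev}). When $G$ acts on $R$, both theorems are special cases of the following question: \textit{does the smash product $R\#kG$ have finitely generated cohomology?}

This question comes up in work on the conjecture of Etingof and Ostrik that every finite tensor category has finitely generated cohomology \cite{EO}. The difficulty is to show that enough invariant polynomials in Gulliksen's operators survive in the spectral sequence for the action of $G$. Nguyen and Witherspoon obtained noetherianity for skew group algebras when enough classes are already known to survive \cite{NW}; see also \cite{NWW}. Friedlander and Negron \cite{FN} and Negron \cite{Neg} produced such classes from equivariant deformations, and used them to treat Drinfeld doubles of finite group schemes.

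Even for a linear action on a graded ring, the equations need not span a subrepresentation, so they need not give an equivariant deformation. For example, let $p$ be odd and let a generator $\sigma$ of $\mathbb Z/p$ act on
\[
k[x,y,z]/(x^2,\ xy^2+z^3)
\]
by $y\mapsto y+x$, fixing $x$ and $z$. Then $(\sigma-1)(xy^2+z^3)=2x^2y+x^3$, and adding a cubic multiple of $x^2$ cannot make the second equation invariant.

We answer the question positively for every graded complete intersection, of any dimension, and every finite group scheme acting by graded automorphisms. More generally, it suffices that $G$ preserve an ascending filtration whose associated graded ring is a complete intersection. There are three ingredients.

\begin{enumerate}
\item The Friedlander--Suslin theorem with coefficients, in the form given by van der Kallen \cite{vdK}.
\item Tate's adjunction of divided power variables \cite{Tate}, applied to the equations one degree at a time.
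\item A lemma saying that noetherianity of $\Ext$ passes from a dg algebra to the kernel of a surjective derivation of positive even degree. Its proof adapts a classical argument for central extensions, in which $p$-th powers transgress and the ascending chain condition forces a relation among their transgressions (see \cite{Gol,Wil}). Here the Leibniz rule takes the place of Kudo's transgression theorem.
\end{enumerate}

\textit{The answer is Theorem~\ref{main}.} The same proof applies to extensions $R\to H\to L$ of finite-dimensional Hopf algebras. Andruskiewitsch and Natale ask whether finite generation passes from the two ends to the middle, and prove it for quasi-split abelian extensions, where $R$ is commutative and $L$ is cocommutative \cite{AN}; further examples appear in \cite{AJN}. Theorem~\ref{hopf} allows any $L$ with finitely generated cohomology and any cocycle, provided that $R$ is commutative and has a stable filtration as above.

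\subsection{What is not proved}
We do not prove the Etingof--Ostrik conjecture, and we do not answer the question of Andruskiewitsch and Natale in general. We also leave open the case of an action on a complete intersection that preserves no filtration of the kind described in (3) below.

\subsection{Conventions and background}\label{conv}

\begin{enumerate}
\item Throughout, $G$ is a finite group scheme over $k$, with group algebra $kG=\mathcal O(G)^*$ and component group $\pi$. A \textit{$G$-algebra} is a commutative $kG$-module algebra. A finitely generated $G$-algebra $C$ is finite over its finitely generated subalgebra $C^G$. The algebra $H^*(G,C)$ is finitely generated \cite{vdK}. Applying this to the square-zero extension $C\oplus N$ shows that $H^*(G,N)$ is finite over $H^*(G,C)$ for every finitely generated $C\#kG$-module $N$.

\item We use cohomological gradings and left modules. All dg algebras other than endomorphism algebras are concentrated in degrees $\le 0$. We call $\Ext^*_D(M,N)$ \textit{noetherian} if it is a noetherian graded right module over $\Ext^*_D(M,M)$. For a map $B\to D$, a dg $D$-module $M$ and a dg $B$-module $X$, there is an $\Ext^*_D(M,M)$-linear isomorphism
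\begin{equation}\label{adj}
\Ext^*_B(M,X)\simeq\Ext^*_D\bigl(M,\RHom_B(D,X)\bigr).
\end{equation}
Hence the left side is noetherian whenever the right side is.

\item A \textit{graded complete intersection} is the quotient of a polynomial ring, on finitely many variables of positive weight, by a homogeneous regular sequence. This property does not depend on the presentation. A $G$-algebra $R$ is a \textit{$G$-filtered complete intersection} if it has an exhaustive multiplicative filtration $k=R_0\subset R_1\subset\cdots$ by $G$-submodules such that $\gr R$ is a graded complete intersection. A graded complete intersection with a graded action is an example.

\item Let $R$ be a $G$-algebra. An \textit{algebra over $(R,G)$} is a left $kG$-comodule algebra $\Lambda$, with coaction $\lambda\mapsto\lambda_{-1}\otimes\lambda_0$, together with an algebra map from $R$ to the coinvariants of $\Lambda$ such that
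\[
\lambda r=(\lambda_{-1}\cdot r)\lambda_0 .
\]
The basic example is $R\#kG$. For a graded commutative dg $G$-algebra $Q$ over $R$, put
\[
\Lambda_Q=Q\otimes_R\Lambda,\qquad (q\otimes\lambda)(q'\otimes\lambda')=q(\lambda_{-1}\cdot q')\otimes\lambda_0\lambda'.
\]
This is a dg algebra, functorial in $Q$. Suppose that $Q\to Q'$ is a map and that $Q'=Q\otimes T$ as a graded equivariant $Q$-module, for a graded $G$-module $T$. Then multiplication gives an isomorphism of left dg $\Lambda_Q$-modules
\begin{equation}\label{untwist}
\Lambda_Q\otimes_QQ'\xrightarrow{\ \sim\ }\Lambda_{Q'}.
\end{equation}
Indeed, up to sign this is the map $x\otimes t\mapsto x_{-1}t\otimes x_0$ from $\Lambda_Q\otimes T$ to $T\otimes\Lambda_Q$, and the antipode provides an inverse.

\item The Hopf map $kG\to k\pi$ grades $\Lambda$ by $\pi$. A $\pi$-graded algebra $A$ is \textit{strongly graded} if $1\in A_gA_{g^{-1}}$ for all $g$. In that case $A$ is finitely generated and projective on either side over $A'=\bigoplus_{g\in\pi'}A_g$, for every subgroup $\pi'$. Moreover, $\pi$ acts on $\Hom_{A_1}(X,Y)$ for $A$-modules $X,Y$, by
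\[
(gf)(x)=\textstyle\sum_i a_if(b_ix),\qquad \sum_ia_ib_i=1,\quad a_i\in A_g,\ b_i\in A_{g^{-1}}.
\]
This action respects composition, and its $\pi'$-invariants are the $A'$-linear maps \cite{Dade}.

\item For maps of $G$-algebras $S\to R\to C$, we write $\mathrm B(C,S,R)$ for the normalized bar complex, with $C\otimes(S/k)^{\otimes m}\otimes R$ in degree $-m$. The shuffle product makes it a graded commutative dg $G$-algebra, whose cohomology is the algebra $\Tor^S_*(C,R)$. We view it over $R$ through the last factor. The elements $[s]=1\otimes s\otimes1$ have square zero.
\end{enumerate}

\section{Finite generation, one degree of equations at a time}

\begin{theorem}\label{main}
Let $R$ be a $G$-filtered complete intersection, for instance a graded complete intersection on which $G$ acts by graded automorphisms. Then $\HH^*(R\#kG)$ is a finitely generated $k$-algebra. For all finitely generated $R\#kG$-modules $M$ and $N$, the module $\Ext^*_{R\#kG}(M,N)$ is finitely generated over it.
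\end{theorem}

A finite-dimensional Hopf algebra $H$ has \textit{finitely generated cohomology} if $H^*(H,k)$ is a finitely generated algebra and $H^*(H,N)$ is finite over it for every finite-dimensional module $N$.

\begin{theorem}\label{hopf}
Let $R$ be a commutative normal Hopf subalgebra of a finite-dimensional Hopf algebra $H$. Suppose that $R$ has an exhaustive multiplicative filtration $k=R_0\subset R_1\subset\cdots$, stable under the adjoint action of $H$, such that $\gr R$ is a graded complete intersection. If $L=H/R^+H$ has finitely generated cohomology, then so does $H$.
\end{theorem}

We will deduce both from the next statement. In it, $C\otimes R$ is an $R$-algebra through its second factor.

\begin{theorem}\label{general}
Let $R$ be a $G$-filtered complete intersection, and let $R\to C$ be a map of finitely generated $G$-algebras. Let $\Lambda$ be a strongly $\pi$-graded algebra over $(R,G)$ which is finite and flat as a left $R$-module. Consider the map
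\[
A:=\Lambda_{C\otimes R}\longrightarrow L:=\Lambda_C .
\]
Let $M$ be a finitely generated $L$-module and let $X$ be an $A$-module. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ext^*_L(M,N)$ is noetherian for every finitely generated $L$-module $N$;
\item for every surjection $S\to R$ from a finitely generated polynomial ring, the total Hochschild cohomology $\HH^*(S,X)$ is a finitely generated $C$-module, where $X$ is an $S$-bimodule through $C\otimes R$.
\end{enumerate}
Then $\Ext^*_A(M,X)$ is noetherian.
\end{theorem}

\begin{proof}
We first reduce to the case where $\pi$ is a $p$-group. Let $\pi'$ be a Sylow $p$-subgroup, with preimage $G'\subset G$. Let $\Lambda',A',L'$ be the parts of $\Lambda,A,L$ with degrees in $\pi'$. As a coalgebra, $kG$ is a direct sum indexed by $\pi$, so $\Lambda'$ is an algebra over $(R,G')$. It is strongly graded, and it is finite and flat over $R$ because it is a summand of $\Lambda$. Condition (a) for $L'$ follows from (a) for $L$ by \eqref{adj}, since $L$ is finitely generated and projective over $L'$.

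Suppose that $\Ext^*_{A'}(M,X)$ is noetherian. Apply the action of \S\ref{conv}(5) to a projective resolution of $M$ over $A$, and average over $\pi/\pi'$. This gives transfer maps satisfying $\mathrm{tr}\circ\mathrm{res}=\mathrm{id}$ and $\mathrm{tr}(\mathrm{res}(x)a)=x\,\mathrm{tr}(a)$. Every submodule $Y$ of $\Ext^*_A(M,X)$ is therefore the transfer of the submodule generated by $\mathrm{res}(Y)$. It follows that $\Ext^*_A(M,X)$ is noetherian. From now on $\pi$ is a $p$-group.

\begin{lemma}\label{tower}
There are surjections of $G$-algebras $S_0\to S_1\to\cdots\to S_n=R$ such that $S_0$ is a finitely generated polynomial ring and $S_{j+1}=S_j/(U_j)$. Here $U_j\subset S_j$ is a finite-dimensional $G$-submodule with a basis that is a regular sequence.
\end{lemma}

\begin{proof}
Suppose that $\gr R$ is generated in weights $\le m$. Put $S_0=\Sym(R_1\oplus\cdots\oplus R_m)$, with the summand $R_w$ in weight $w$, and filter $S_0$ by weight. The equivariant map $S_0\to R$ is surjective on each step of the filtration. The kernel of $\gr S_0\to\gr R$ is generated by a homogeneous regular sequence.

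Assume that $S_j\to R$ has these two properties, and let $J$ be the kernel of $\gr S_j\to\gr R$. If $J=0$, we stop. Otherwise let $w$ be minimal with $J_w\neq0$, and let $U_j$ consist of the elements of filtration $\le w$ in the kernel of $S_j\to R$. This is a $G$-submodule. Taking leading forms identifies it with $J_w$.

A basis of $J_w$ begins a minimal homogeneous generating set of $J$, and every such set is a regular sequence. Hence the corresponding basis of $U_j$ is a regular sequence, and $\gr(S_j/(U_j))=(\gr S_j)/(J_w)$. Thus $S_{j+1}\to R$ has the same two properties with a shorter regular sequence.
\end{proof}

Put $Q_j=\mathrm B(C,S_j,R)$ and $D_j=\Lambda_{Q_j}$. We obtain maps of dg algebras
\[
A\longrightarrow D_0\longrightarrow D_1\longrightarrow\cdots\longrightarrow D_n\longrightarrow L,
\]
with $H^0(D_j)=L$ for all $j$. The noetherian ring $Z=C^G$ maps centrally to these algebras and to all those built from them below. The algebra $L$ is finite over $Z$.

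Call a dg $Z$-algebra $D$ with $H^0(D)=L$ \textit{good} if $\Ext^*_D(M,N)$ is noetherian for every finitely generated $L$-module $N$. By truncation, the same then holds for every dg $D$-module $N$ whose total cohomology is finite over $Z$.

The map $Q_n\to C$ is a quasi-isomorphism and $\Lambda$ is flat over $R$. So $D_n\to L$ is a quasi-isomorphism, and $D_n$ is good by (a). We will show that $D_j$ is good whenever $D_{j+1}$ is.

Fix $j$, and write $U=U_j$ and $V=U^*$. Let $\Gamma$ be the divided power algebra on $U$, with $U$ in degree $-2$. Its graded dual Hopf algebra is $\Sym V$, which acts on $\Gamma$ by contraction. This action is $G$-equivariant, and primitive elements act by derivations. If $u_i$ and $v_i$ are dual bases, then
\[
d=d_{Q_j}+\sum_i[u_i]\,v_i
\]
makes $Q_j\otimes\Gamma$ a graded commutative dg $G$-algebra. Here we use that each $[u_i]$ is a cycle of square zero, as $u_i$ vanishes in $R$ and $C$.

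\begin{lemma}[Tate]\label{tate}
The map $Q_j\otimes\Gamma\to Q_{j+1}$ that extends $Q_j\to Q_{j+1}$ and kills the augmentation ideal of $\Gamma$ is a quasi-isomorphism of dg $G$-algebras.
\end{lemma}

\begin{proof}
It is a chain map because $[u]$ maps to zero for $u\in U$. Consider first the same construction with both $C$ and $R$ replaced by $S'=S_{j+1}$. The Koszul complex shows that $\Tor^{S_j}_*(S',S')$ is the exterior algebra over $S'$ on the classes $[u_i]$. Filtering by degree in $\Gamma$ gives a spectral sequence with first page $S'\otimes\bigwedge U\otimes\Gamma$ and differential $\sum_i[u_i]v_i$. The cohomology of this page is $S'$, in degree zero.

In this case, then, source and target are free resolutions of $S'$ over $S'\otimes S'$, and the map is a homotopy equivalence. Base change along $S'\otimes S'\to C\otimes R$ gives the lemma.
\end{proof}

Choose $q=p^r$ such that the identity component $G^\circ$ is killed by the $r$-th Frobenius map. The subspace $W=\{v^q:v\in V\}$ of $\Sym^qV$ is the $r$-th Frobenius twist of $V$, so $G^\circ$ acts trivially on it. Since $\pi$ is a $p$-group, there is a basis $v_1,\dots,v_c$ of $V$ such that each $W_i=\langle v_1^q,\dots,v_i^q\rangle$ is a $G$-submodule and $W_i/W_{i-1}$ is trivial.

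Let $\Gamma_i\subset\Gamma$ be the annihilator of $W_i$. It is a subalgebra, because $W_i$ consists of primitive elements. It is stable under $G$ and under $V$. In the dual basis, it is spanned by the monomials
\[
\gamma_{m_1}(u_1)\cdots\gamma_{m_c}(u_c)\qquad\text{with } m_1,\dots,m_i<q.
\]
Thus $v_i^q$ acts on $\Gamma_{i-1}$ as a surjective derivation of degree $2q$, with kernel $\Gamma_i$. This derivation is $G$-invariant, since the action of $W_i$ on $\Gamma_{i-1}$ factors through $W_i/W_{i-1}$.

Put $E_i=\Lambda_{Q_j\otimes\Gamma_i}$. By Lemma~\ref{tate} and flatness of $\Lambda$, we have
\[
D_j\subset E_c\subset\cdots\subset E_1\subset E_0\xrightarrow{\ \simeq\ }D_{j+1}.
\]
In particular $E_0$ is good. The operator $v_i^q$ on $Q_j\otimes\Gamma_{i-1}$ is $R$-linear, $G$-invariant and commutes with $d$. It therefore extends to a surjective derivation of $E_{i-1}$ which commutes with $d$ and has kernel $E_i$. We now use the following lemma, which is proved in \S\ref{derivation}.

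\begin{lemma}\label{key}
Let $D$ be a dg algebra over $k$. Let $\partial$ be a surjective derivation of $D$, of even degree $a>0$, that commutes with the differential, and put $B=\ker\partial$. Let $M,N$ be $H^0(D)$-modules. If $\Ext^*_D(M,M)$ and $\Ext^*_D(M,N)$ are noetherian, then so is $\Ext^*_B(M,N)$.
\end{lemma}

Applying this $c$ times shows that $E_c$ is good. The algebra $\Gamma_c$ is finite-dimensional. By \eqref{untwist}, the left dg $D_j$-module $E_c$ therefore has a finite filtration whose quotients are shifts of $D_j$. So for a finitely generated $L$-module $N$, the total cohomology of $\RHom_{D_j}(E_c,N)$ is finite over $Z$. By \eqref{adj}, $D_j$ is good.

By descending induction, $D_0$ is good. Finally, \eqref{untwist} gives $D_0=A\otimes_{C\otimes R}Q_0$, a bounded above complex of free left $A$-modules. Hence
\[
\RHom_A(D_0,X)=\Hom_{C\otimes R}(Q_0,X).
\]
This is the Hochschild cochain complex of $S_0$ with coefficients in $X$. Its total cohomology is finite over $Z$ by (b). A last application of \eqref{adj} shows that $\Ext^*_A(M,X)$ is noetherian.
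\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} with $\Lambda=R\#kG$, with $C=R$, and with the module $R$ in the first variable. Then $L=\Lambda$ and $A=(R\otimes R)\#kG$. Since $\Ext^*_\Lambda(R,-)=H^*(G,-)$, condition (a) holds by \S\ref{conv}(1).

The algebra $A$ maps to $\Lambda^e=\Lambda\otimes\Lambda^{\mathrm{op}}$, with $h\in kG$ going to $h_1\otimes\mathcal S(h_2)$, where $\mathcal S$ is the antipode. This makes $\Lambda^e$ a free right $A$-module, and $\Lambda^e\otimes_AR=\Lambda$. Induction therefore gives a ring map $\Ext^*_A(R,R)\to\HH^*(\Lambda)$ and, for every $\Lambda$-bimodule $X$, an $\Ext^*_A(R,R)$-linear isomorphism
\[
\HH^*(\Lambda,X)\simeq\Ext^*_A(R,X).
\]

For $X=\Lambda$, condition (b) follows from the Koszul resolution of $S$ as a bimodule, because $\Lambda$ is finite over $R$. Thus $\HH^*(\Lambda)$ is a noetherian graded commutative ring. Its degree zero part is finite over $R^G$, so it is a finitely generated $k$-algebra.

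For $X=\Hom_k(M,N)$, we have $\HH^*(S,X)=\Ext^*_S(M,N)$. This is finite over $R$, because $S$ is noetherian of finite global dimension. So $\Ext^*_\Lambda(M,N)=\HH^*(\Lambda,X)$ is finitely generated over $\HH^*(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf}]
We first find the group scheme. Since $R$ is commutative, the adjoint action $\ad(h)r=h_1r\mathcal S(h_2)$ factors through $L$. Write $\bar h$ for the image of $h$ in $L$. The element $\Delta(\ad(h)r)$ lies in $R\otimes R$. Projecting its first factor to $L$ gives
\[
\bar h_1\mathcal S(\bar h_3)\otimes\ad(h_2)r=1\otimes\ad(h)r,
\quad\text{and hence}\quad
\bar h_1\otimes\ad(h_2)r=\bar h_2\otimes\ad(h_1)r .
\]
So the matrix coefficients of the $L$-module $R$ are central in $L^*$. They generate a commutative subbialgebra, which is a Hopf subalgebra $\mathcal O(G)$ because $L^*$ is finite-dimensional. We obtain a Hopf surjection $H\to L\to kG$ through which $H$ acts on $R$. By hypothesis, $R$ is a $G$-filtered complete intersection.

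The coproduct makes $H$ a left $kG$-comodule algebra with $R$ in its coinvariants. The identity $hr=(\ad(h_1)r)h_2$ says that $H$ is an algebra over $(R,G)$. It is free over $R$ by the Nichols--Zoeller theorem \cite{NZ}.

To see that $H$ is strongly graded, fix $g\in\pi$. Since $H\to k\pi$ is surjective, some $h\in H_g$ has $\varepsilon(h)=1$. We have $\Delta(h)\in H_g\otimes H$, so $1=h_1\mathcal S(h_2)\in H_gH$. Taking components of trivial degree gives $1\in H_gH_{g^{-1}}$.

Now apply Theorem~\ref{general} with $\Lambda=H$, with the counit $R\to C=k$, and with $M=k$. Here $A=H$ and $\Lambda_C=L$. Condition (a) is the hypothesis on $L$, and (b) holds for every finite-dimensional $X$. Thus $H^*(H,X)$ is a noetherian $H^*(H,k)$-module for all such $X$. In particular, the connected graded commutative algebra $H^*(H,k)$ is noetherian, and so finitely generated.
\end{proof}

\section{The kernel of a derivation}\label{derivation}

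We keep the notation of Lemma~\ref{key}. The plan is to describe $B$-linear maps as differential operators with $D$-linear coefficients, and then to find a monic operator that is a cycle.

\begin{lemma}\label{free}
The left dg $B$-module $D$ is semifree. It has a homogeneous basis $e_0=1,e_1,e_2,\dots$ with $\partial e_m=e_{m-1}$.
\end{lemma}

\begin{proof}
The $e_m$ exist because $\partial$ is surjective. Since $D$ lies in degrees $\le0$ and $a>0$, the dg $B$-submodules $\ker\partial^{m+1}$ exhaust $D$. The map $\partial^m$ identifies $\ker\partial^{m+1}/\ker\partial^m$ with a shift of $B$, and it sends $e_m$ to $1$.
\end{proof}

Choose a semifree resolution $P\to M$ over $D$, concentrated in degrees $\le0$. By Lemma~\ref{free}, it is also $K$-projective over $B$. Write $P=D\otimes Y$ as a graded module, and define
\[
\nabla=\partial\otimes1\in\End_B(P),\qquad \mathcal E=\End_D(P)\subset\End_B(P).
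\]
Then $\nabla(xm)=\partial(x)m+x\nabla(m)$ for $x\in D$ and $m\in P$. The operator $\nabla$ need not commute with the differential.

\begin{lemma}\label{leibniz}
We have $[\nabla,\mathcal E]\subset\mathcal E$. For every $i\ge0$, the element $\theta_i=[d,\nabla^{p^i}]$ is a cycle of $\mathcal E$.
\end{lemma}

\begin{proof}
The first claim follows from the Leibniz rule. Since $a$ is even and $k$ has characteristic $p$, the binomial formula gives
\[
\nabla^{p^i}(xm)=\partial^{p^i}(x)m+x\nabla^{p^i}(m).
\]
As $\partial^{p^i}$ commutes with the differential of $D$, it follows that $\theta_i$ is $D$-linear. It is a cycle because it is a boundary in $\End_B(P)$.
\end{proof}

Consequently $\sum_m\mathcal E\nabla^m$ is a dg subalgebra of $\End_B(P)$. Both $[d,\nabla^m]$ and $[\nabla^m,\varphi]$, for $\varphi\in\mathcal E$, lie in $\sum_{j<m}\mathcal E\nabla^j$.

\begin{lemma}\label{monic}
For some $s\ge0$, the algebra $\End_B(P)$ contains a homogeneous cycle
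\[
\zeta\in\nabla^{p^s}+\sum_{j<p^s}\mathcal E\nabla^j .
\]
\end{lemma}

\begin{proof}
The ring $H^*(\mathcal E)=\Ext^*_D(M,M)$ is right noetherian. So for some $s$ the class of $\theta_s$ lies in the right ideal generated by the classes of the earlier $\theta_i$. Write
\[
\theta_s=\sum_{i<s}\theta_ib_i+[d,h],
\]
with homogeneous $b_i,h\in\mathcal E$ and with each $b_i$ a cycle. Then $\zeta=\nabla^{p^s}-\sum_{i<s}\nabla^{p^i}b_i-h$ is a cycle of the required form.
\end{proof}

\begin{lemma}\label{expand}
Every element of $\Hom_B(P,N)$ is uniquely a finite sum $\sum_jf_j\nabla^j$ with $f_j\in\Hom_D(P,N)$.
\end{lemma}

\begin{proof}
A $B$-linear map is freely determined by its restrictions to the subspaces $e_m\otimes Y$. A $D$-linear map is freely determined by its restriction to $1\otimes Y$. The value of $f\nabla^j$ on $e_m\otimes y$ is zero if $j>m$, and is $f(1\otimes y)$ if $j=m$. We can therefore solve uniquely for $f_0,f_1,\dots$ in turn.

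For a map of degree $n$, the coefficient $f_j$ has degree $n-aj$. Since $P$ lies in degrees $\le0$ and $N$ in degree $0$, the complex $\Hom_D(P,N)$ vanishes in negative degrees. So the sum is finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Filter $\mathcal C=\Hom_B(P,N)$ by
\[
F_m=\bigoplus_{j\le m}\Hom_D(P,N)\nabla^j .
\]
These are right dg $\mathcal E$-submodules by Lemma~\ref{leibniz}. They exhaust $\mathcal C$ by Lemma~\ref{expand}, and $F_{-1}=0$. Writing $t$ for the symbol of $\nabla$, we have
\[
\mathcal G:=\bigoplus_mH^*(F_m/F_{m-1})=\Ext^*_D(M,N)[t].
\]
Right multiplication by a cycle of $\mathcal E$ acts on the coefficients, and right multiplication by $\zeta$ acts as $t^{p^s}$. In this way $\mathcal G$ is a finitely generated right module over the polynomial ring $\Ext^*_D(M,M)[t^{p^s}]$. It is noetherian by the Hilbert basis theorem.

Let $I$ be a graded $\Ext^*_B(M,M)$-submodule of $H^*(\mathcal C)=\Ext^*_B(M,N)$. For each $m$, take the cycles in $F_m$ whose classes lie in $I$, and pass to their classes in $H^*(F_m/F_{m-1})$. These span a subspace $\mathrm{in}(I)\subset\mathcal G$. It is a submodule, because $I$ is stable under the classes of $\zeta$ and of the cycles of $\mathcal E$.

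It remains to check that $I\subset I'$ and $\mathrm{in}(I)=\mathrm{in}(I')$ imply $I=I'$. Let $f\in F_m$ be a cycle with class in $I'$. There is a cycle $g\in F_m$ with class in $I$ and with the same image as $f$ in $H^*(F_m/F_{m-1})$. Then $f-g$ is cohomologous to a cycle in $F_{m-1}$, whose class lies in $I'$. By induction on $m$ this class lies in $I$, and hence so does the class of $f$.

The ascending chain condition for $\mathcal G$ therefore implies the ascending chain condition for $\Ext^*_B(M,N)$.
\end{proof}

\begin{remark}
The filtration required in Theorem~\ref{hopf} exists in each of the following cases.
\begin{enumerate}
\item The algebra $R$ has a connected grading that is preserved by the adjoint action. The grading need not respect the coproduct, since the coordinate ring of a finite group scheme is always a complete intersection.
\item The group scheme $\Spec R$ is unipotent, and $G$ acts on it by group automorphisms. The coradical filtration is then stable, and its associated graded algebra is a connected graded commutative Hopf algebra.
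\end{enumerate}
The filtration is used only in Lemma~\ref{tower}. All three theorems therefore hold for any $G$-algebra $R$ that admits a tower as in that lemma.
\end{remark}

\end{document}
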